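\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathdots}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PD}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\vec{e}}
\newcommand{\Sigmabar}{\overline{\Sigma}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\wt}{wt}
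\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\sh}{sh}
\numberwithin{equation}{section}

\title[Positive formulas for degeneracy classes]{Positive formulas for degeneracy classes of vector bundles on $\pp^1$ bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Larson showed that the splitting loci of a vector bundle on a $\pp^1$ bundle have universal classes, computed by an inductive algorithm. We prove a closed formula without cancellation for every splitting type, as a sum over pipe dreams, and a tableau rule for its Schur coefficients. The formula comes from a reduced Gr\"obner degeneration of an orbit closure of matrix pencils, which also gives the class in $K$-theory. All of this is valid over any field. Over $\cc$, a larger sum of the same form gives the Chern--Schwartz--MacPherson class.
\end{abstract}
\maketitle

\section{Introduction}

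Let $B$ be a pure-dimensional scheme of finite type over a field $k$. Let $W$ be a rank $2$ vector bundle on $B$, and let $\pi\colon \pp W\to B$ be the associated $\pp^1$ bundle, with $\pi_*\O(1)=W^\vee$. A rank $r$ vector bundle $E$ on $\pp W$ restricts on each fiber to a sum $\O(\e)=\O(e_1)\oplus\dots\oplus\O(e_r)$ with $e_1\le\dots\le e_r$. We write $\Sigma_{\e}(E)\subset B$ for the set where this splitting type is $\e$. The \emph{splitting degeneracy locus} $\Sigmabar_{\e}(E)$ is the closed subscheme where $h^1(E(j))\ge h^1(\O(\e)(j))$ on the fiber for all $j$, cut out by Fitting ideals of the sheaves $R^1\pi_*E(j)$. Its expected codimension is
\[u(\e)=\sum_{i<j}\max\{0,e_j-e_i-1\}.\]

Suppose that $\Sigma_{\e}(E)$ has codimension $u(\e)$ and that all more unbalanced strata have larger codimension. H.~Larson \cite[Thm.~1.2]{L} proved that $[\Sigmabar_{\e}(E)]$ is then a universal polynomial in the Chern classes of $W$, $\pi_*E(m)$ and $\pi_*E(m-1)$, for $m$ large. She found it in closed form when $(e_2,\dots,e_r)$ is balanced. In general it is the output of an induction on the rank, which for $\e=(-2,0,2)$ took a week of computer time. Here we write this polynomial, for every $\e$, as an explicit sum of positive terms. The closest related results are the following.

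\begin{enumerate}
\item E.~Larson, H.~Larson and Vogt \cite{LLV} proved that splitting loci in versal families are normal and Cohen--Macaulay. They also evaluated the class on the Picard variety of a general cover of $\pp^1$, where it is a multiple of a power of the theta divisor, by counting reduced words in an affine symmetric group. Lin \cite{Lin} constructed resolutions of singularities of splitting loci.
\item Over $\cc$, the stack of bundles on a fixed $\pp^1$ has the equivariant cohomology of an affine Grassmannian (see \cite{A}). Schubert classes there are represented by affine Schur functions and their double versions \cite{Lam,LS}. These concern trivial $W$, and are not Schur positive in general.
\item For quivers of type $A$, positive formulas for orbit closures were found by Knutson--Miller--Shimozono \cite{KMS}, Buch--Rim\'anyi \cite{BR} and Kinser--Knutson--Rajchgot \cite{KKR}. Elkin \cite{E1,E2} gave such formulas for Chern--Schwartz--MacPherson (CSM) classes. Our formulas, and our degeneration in two steps, are modeled on this work. Splitting loci correspond to orbits of the Kronecker quiver, which is not of Dynkin type and is not covered by those results.
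\end{enumerate}

Fix a splitting type $\e$ with the rank and fiber degree of $E$, and an integer $m$. Put
\[d_i=e_i+m,\qquad a=d_1+\dots+d_r,\qquad n=a+r.\]
We always assume that $d_1\ge0$ and $a\ge1$. Following \cite{L}, let
\[\F=(R\pi_*E(m))^\vee,\qquad \G=(\det W^\vee\otimes R\pi_*E(m-1))^\vee .\]
These are vector bundles of ranks $n$ and $a$ if $R^1\pi_*E(m-1)=0$, and classes in $K$-theory otherwise. Let $x_1,\dots,x_n$, $y_1,\dots,y_a$ and $w_0,w_1$ be the Chern roots of $\F^\vee$, $\G$ and $W^\vee$. That is, their elementary symmetric polynomials stand for the corresponding Chern classes.

A \emph{pipe dream} is a subset $P$ of $\{1,\dots,n\}\times\{1,\dots,a\}\times\{0,1\}$, viewed as a set of cells in two $n\times a$ grids. Its weight is
\[\wt(P)=\prod_{(i,j,\epsilon)\in P}(x_i+y_j+w_\epsilon).\]
Draw a crossing in each cell of $P$. In every other cell draw two elbows, joining west to north and south to east. Now form a bipartite graph whose vertices are the $n$ rows and the $a$ columns. Put an edge between row $i$ and column $j$ for each pipe in grid $0$ joining the west end of row $i$ to the north end of column $j$. Do the same for each pipe in grid $1$ joining the east end of row $i$ to the south end of column $j$. We say that $P$ has \emph{type $\e$} if this graph is a disjoint union of $r$ paths, the $i$th of which contains $d_i$ columns and $d_i+1$ rows. Let $\PD(\e)$ be the set of pipe dreams of type $\e$ with exactly $u(\e)$ cells, and define
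\[\Phi_{\e}=\sum_{P\in\PD(\e)}\wt(P).\]

\begin{Example}
Take $\e=(-1,1)$ and $m=1$, so that $a=2$, $n=4$ and $u(\e)=1$. The elements of $\PD(\e)$ are the single cells $(1,2,0)$, $(2,1,0)$, $(3,2,1)$ and $(4,1,1)$. Hence $\Phi_{\e}=c_1(\F^\vee)+2c_1(\G)+2c_1(W^\vee)$. This is the class of the divisor where $\pi_*E\otimes W^\vee\to\pi_*E(1)$ drops rank.
\end{Example}

The Schur coefficients of $\Phi_{\e}$ are described by words. Given $N\ge r$ and $v\in S_N$, start from each of $1,\dots,r$ and apply $j\mapsto v(j)+r$ until the value exceeds $N$. We call the $r$ resulting numbers of steps the \emph{exit times} of $v$. A permutation in $S_{n+r}$ has \emph{type $\e$} if its exit times are $d_1+2,\dots,d_r+2$ in some order. A word $l_1\cdots l_q$ has type $\e$ if $s_{l_1}\circ\dots\circ s_{l_q}\in S_{n+r}$ does, where $s_l=(l,l+1)$.

A \emph{tableau} will always have positive integer entries that increase strictly along rows and down columns. We write $\lambda(T)$ for the shape of $T$. The word $\row(T)$ is obtained by reading the rows from left to right, beginning with the bottom row. Finally, set
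\[\mathbf q_0=(n-1,\dots,1)(n-1,\dots,2)\cdots(n-1),\qquad \mathbf q_1=(1)(2,1)\cdots(n-1,\dots,1).\]
Subwords of these two words are distinguished by the positions they occupy.

\begin{theorem}\label{main}
Assume that $R^1\pi_*E(m-1)=0$, or that $a\ge u(\e)$.
\begin{enumerate}
\item The polynomial $\Phi_{\e}$ is symmetric in each of $x$, $y$ and $w$, and $\Phi_{\e}\cap[B]$ is represented by a cycle on $\Sigmabar_{\e}(E)$. If $B$ is Cohen--Macaulay and $\Sigmabar_{\e}(E)$ has codimension $u(\e)$, then
\[[\Sigmabar_{\e}(E)]=\Phi_{\e}\cap[B].\]
\item In terms of Schur polynomials,
\[\Phi_{\e}=\sum_{(\mathbf p_0,S,\mathbf p_1,T)} s_{\lambda(S)}(x)\,s_{\lambda(T)}(y)\,w_0^{|\mathbf p_0|}w_1^{|\mathbf p_1|}.\]
Here $\mathbf p_\epsilon$ is a subword of $\mathbf q_\epsilon$, $S$ is a tableau with entries less than $n$, and $T$ is a tableau with entries less than $n+r$. The sum is over those quadruples for which the word $\mathbf p_0\cdot\row(S)^{\mathrm{rev}}\cdot\mathbf p_1\cdot\row(T)$ has $u(\e)$ letters and type $\e$.
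\end{enumerate}
\end{theorem}

\begin{remark}
When $W$ is trivial, $\mathbf p_0$ and $\mathbf p_1$ may be taken empty, so the Schur coefficients count pairs of tableaux. In general the rule uses monomials in $w_0,w_1$. The coefficients in the Schur basis for $W$ are differences of two of our counts, and we do not have a positive rule for them.
\end{remark}

\begin{remark}
The condition $a\ge u(\e)$ is a bound on $m$ that depends only on $\e$. The more unbalanced strata need not have codimension greater than $u(\e)$; this relaxation comes from the Cohen--Macaulay property proved in \cite{LLV}.
\end{remark}

Theorem \ref{main} reflects a degeneration. Let $V$ be the space of pairs $(M_0,M_1)$ of $n\times a$ matrices, with coordinates $z_{ij\epsilon}$ indexed by cells. Let $Z_{\e}\subset V$ be the closure of the set of pairs for which $t_0M_0+t_1M_1\colon\O(-1)^{a}\to\O^{n}$ has cokernel $\O(\e)(m)$ on $\pp^1$, and let $I_{\e}$ be its ideal. Order monomials first by the weight
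\[\omega(z_{ij0})=0,\qquad\omega(z_{ij1})=i+j.\]
Break ties by any term order in which every minor of $M_0$ or $M_1$ has its antidiagonal as initial term.

\begin{theorem}\label{groebner}
Every pipe dream of type $\e$ has at least $u(\e)$ cells. Over any field,
\[\init(I_{\e})=\bigcap_{P\in\PD(\e)}(z_\tau:\tau\in P).\]
\end{theorem}

We also obtain two refinements of the fundamental class. Let $\xi_\tau$, for $\tau=(i,j,\epsilon)$, be the $K$-theoretic Chern root of $\F\otimes\G^\vee\otimes W$ with first Chern class $-(x_i+y_j+w_\epsilon)$.

\begin{theorem}\label{refined}
Assume that $R^1\pi_*E(m-1)=0$.
\begin{enumerate}
\item If $B$ is Cohen--Macaulay and $\Sigmabar_{\e}(E)$ has codimension $u(\e)$, then
\[[\O_{\Sigmabar_{\e}(E)}]=\sum_Q\ \prod_{\tau\in Q}(1-\xi_\tau)\prod_{\tau\notin Q}\xi_\tau\]
in the Grothendieck group of $B$. The sum is over all pipe dreams $Q$ containing an element of $\PD(\e)$.
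\item Suppose that $k=\cc$, that $B$ is smooth, and that the Kodaira--Spencer map $T_bB\to H^1(\End E|_{\pi^{-1}(b)})$ is surjective for all $b$. Then
\[\csm(\Sigma_{\e}(E))=\frac{c(TB)}{c(\F^\vee\otimes\G\otimes W^\vee)}\sum_{P\text{ of type }\e}\wt(P)\cap[B],\]
where $P$ may have any number of cells.
\end{enumerate}
\end{theorem}

Section \ref{pencils} reduces the computation of all these classes to $Z_{\e}$. Section \ref{sqfree} shows that $\init(I_{\e})$ is squarefree, and Section \ref{components} finds its components. Section \ref{csmsec} treats CSM classes. In Section \ref{tableaux} we prove Theorem \ref{main} and recover the class for $(-2,0,2)$ by hand.

\section{Splitting loci and matrix pencils}\label{pencils}

Let $A=k^a$, $C=k^n$ and $H=\Hom(A,C)$, so that $V=H\times H$. The group $\Gamma=\GL(C)\times\GL(A)$ acts on $H$, and diagonally on $V$. The group $\GL_2$ acts on $V$ by change of coordinates on $\pp^1$. Let $V^\circ\subset V$ be the open set of pencils $M$ that are injective at every point of $\pp^1$. For $M\in V^\circ$, the cokernel $E_M$ is a globally generated bundle of rank $r$ and degree $a$. It determines the $\Gamma$-orbit of $M$, because $C=H^0(E_M)$ and $A\otimes\O(-1)$ is the kernel of evaluation.

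The \emph{standard pencil} of degree $d$ has size $(d+1)\times d$. Its matrix $M_0$ is the identity with a zero row below it, and $M_1$ is the identity with a zero row above it. Its cokernel is $\O(d)$. Let $M^\circ$ be the direct sum of the standard pencils of degrees $d_1,\dots,d_r$, and let $Z^\circ_{\e}$ be its orbit. This orbit is $\GL_2$-stable and has closure $Z_{\e}$. The ideal $I_{\e}$ is the kernel of the map $k[V]\to k[\Gamma]$ given by the orbit map, so its formation commutes with field extension. We may therefore take $k$ algebraically closed when studying $Z_{\e}$.

Computing $R\Hom(E_M,E_M)$ from the resolution gives an exact sequence
\begin{equation}\label{ext}
0\to\End(E_M)\to\End(C)\oplus\End(A)\to V\to\Ext^1(E_M,E_M)\to0 .
\end{equation}
The middle arrow is the derivative of the orbit map, and the next is the Kodaira--Spencer map. The stabilizer of $M$ is open in $\End(E_M)$, hence smooth. Thus the normal space to the orbit is $\Ext^1(E_M,E_M)$, and $Z_{\e}$ has codimension $u(\e)$.

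The equivariant classes below are taken for $\Gamma\times\GL_2$. They are determined by their restrictions to the diagonal torus, where they are symmetric in each set of variables. The coordinate axis of $V$ indexed by $(i,j,\epsilon)$ has weight $x_i+y_j+w_\epsilon$.

\begin{Lemma}\label{transfer}
Suppose $R^1\pi_*E(m-1)=0$, and evaluate equivariant classes on $\F^\vee$, $\G$, $W^\vee$.
\begin{enumerate}
\item The class $[Z_{\e}]\cap[B]$ is represented by a cycle on $\Sigmabar_{\e}(E)$.
\item If $B$ is Cohen--Macaulay and $\Sigmabar_{\e}(E)$ has codimension $u(\e)$, then $[Z_{\e}]$ and $[\O_{Z_{\e}}]$ evaluate to $[\Sigmabar_{\e}(E)]$ and $[\O_{\Sigmabar_{\e}(E)}]$.
\item Under the hypotheses of Theorem \ref{refined}(2), the class $\csm(Z^\circ_{\e})/c(V)$ evaluates to $\csm(\Sigma_{\e}(E))/c(TB)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{ext}, the family of cokernels over $V^\circ$ is versal at each point. Its splitting degeneracy loci are therefore reduced and Cohen--Macaulay, by \cite[Cor.~1.3]{LLV}, which holds in every characteristic. Each is the closure of its open stratum \cite[Section 2]{L}. So the locus for $\O(\e)(m)$ is the scheme $Z_{\e}\cap V^\circ$.

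By \cite[Lemma 3.1]{L} there is an exact sequence
\begin{equation}\label{resolution}
0\to\pi^*\G^\vee(-1)\to\pi^*\F^\vee\to E(m)\to0.
\end{equation}
It defines a section $s$ of $\mathcal V=\F^\vee\otimes\G\otimes W^\vee$ with values in the open subset with fiber $V^\circ$. Let $\mathcal Z\subset\mathcal V$ be the subscheme with fiber $Z_{\e}$. Since $R^1\pi_*$ and Fitting ideals commute with base change, $s^{-1}(\mathcal Z)=\Sigmabar_{\e}(E)$ as schemes. The refined pullback $s^![\mathcal Z]$ proves (1).

In (2), $\mathcal Z$ is Cohen--Macaulay along $s(B)$ and meets it properly. The local equations of $s(B)$ thus form a regular sequence on $\mathcal Z$, which gives both statements. In (3), $s$ is transverse to the strata defined by the finitely many orbits in $V^\circ$. The CSM class divided by the Chern class of the ambient space is preserved by transverse pullback \cite{O2}.
\end{proof}

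We next describe $Z^\circ_{\e}$ by separate conditions on $M_0$ and $M_1$, using a classical filtration \cite{Wo}. Let $\Fl$ be the variety of pairs $F=(A^\bullet,C^\bullet)$ of decreasing flags in $A$ and $C$ with
\begin{equation}\label{dims}
\dim A^l=\sum_i\max\{d_i-l,0\},\qquad\dim C^l=\sum_i\max\{d_i+1-l,0\}\qquad(l\ge0).
\end{equation}
Define $\Gamma$-stable subsets of $\Fl\times H$ by
\begin{align*}
J_0&=\{(F,M_0):M_0^{-1}(C^l)=A^l\text{ for all }l\},\\
J_1&=\{(F,M_1):M_1(A^l)=C^{l+1}\text{ for all }l\}.
\end{align*}
They are open in the vector bundles $\overline J_0$ and $\overline J_1$ over $\Fl$ defined by $M_0(A^l)\subset C^l$ and $M_1(A^l)\subset C^{l+1}$, respectively.

\begin{Lemma}\label{flags}
The projection $J_0\times_{\Fl}J_1\to V$ is a bijection onto $Z^\circ_{\e}$. Hence $Z_{\e}$ is the image of $\overline J_0\times_{\Fl}\overline J_1$, and $\dim Z_{\e}=\dim\Fl+\rank\overline J_0+\rank\overline J_1$.
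\end{Lemma}

\begin{proof}
Any pencil $M$ determines decreasing flags by $C^0=C$, $A^l=M_0^{-1}(C^l)$ and $C^{l+1}=M_1(A^l)$. We must show that \eqref{dims} holds exactly when $M\in Z^\circ_{\e}$. It holds for $M^\circ$, as one sees on each standard summand.

Conversely, assume \eqref{dims}. Then $M_1$ is injective, since $\dim C^1=a$. If $M_0v=tM_1v$ for a scalar $t$, then $v\in A^l$ for all $l$ by induction, so $v=0$. Thus $M\in V^\circ$, and $M$ is isomorphic to a sum of $r$ standard pencils. Their degrees are determined by \eqref{dims}.
\end{proof}

A \emph{partial permutation} is a matrix of zeros and ones with at most one $1$ in each row and column. A pair $(\alpha,\beta)\in V$ of partial permutations defines a bipartite graph on the rows and columns, with one edge for each $1$.

\begin{Lemma}\label{paths}
The pair $(\alpha,\beta)$ lies in $Z^\circ_{\e}$ if and only if its graph is a disjoint union of $r$ paths, the $i$th containing $d_i$ columns and $d_i+1$ rows. In that case it stays in $Z^\circ_{\e}$ when its ones are replaced by arbitrary nonzero scalars.
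\end{Lemma}

\begin{proof}
The components of the graph are paths and cycles, whose edges come alternately from $\alpha$ and $\beta$. The pencil is the direct sum of the corresponding blocks. A path with $d$ columns and $d+1$ rows gives the standard pencil of degree $d$ after permuting and rescaling bases. Any other block has at least as many columns as rows, so it fails to be injective at some point of $\pp^1$.
\end{proof}

\section{The initial ideal is squarefree}\label{sqfree}

We use Knutson's method \cite{K}: a Frobenius splitting defined by a polynomial whose initial term is the product of all the variables forces compatible ideals to have squarefree initial ideals. The work lies in finding such a polynomial for $I_{\e}$.

For $N\ge2$, consider the $(N-1)n\times Na$ block matrix
\[\mathbf M_N=\begin{pmatrix}&&&M_1&M_0\\&&\iddots&\iddots&\\&M_1&M_0&&\\M_1&M_0&&&\end{pmatrix}.\]
For $0\le c<r$, define integers $c'$ and $N_c$ by
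\[0\le c'<r,\qquad c+c'+n=N_c\,r.\]
Then $N_c\ge2$, the map $c\mapsto c'$ permutes $\{0,\dots,r-1\}$, and $\sum_c(N_c-1)=n-1$. Deleting the last $c$ rows and the first $c'$ rows of $\mathbf M_{N_c}$ leaves a square matrix. Let $\Delta_c$ be its determinant. Let $f$ be the product of $\Delta_0,\dots,\Delta_{r-1}$, the northwest $l\times l$ minors of $M_1$, and the southeast $l\times l$ minors of $M_0$, for $1\le l\le a$.

\begin{Lemma}\label{initf}
Up to sign, $\init(f)$ is the product of all the variables $z_{ij\epsilon}$.
\end{Lemma}

\begin{proof}
Suppose the northwest and southeast entries of a $2\times2$ submatrix of $\mathbf M_N$ are nonzero. They lie in one block, or in two blocks sharing a side. So the other two entries are nonzero as well, and their product is the larger monomial. This follows from the tie-breaking order in the first case and from $\omega$ in the second. Consequently, a minor of $\mathbf M_N$ with no zero on its antidiagonal has the antidiagonal product as initial term.

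Say that $z_{ij0}$ has \emph{level} $i+j-1$ and $z_{ij1}$ has level $i+j-1-a$. The antidiagonals of the chosen minors of $M_1$ contain each variable of level at most $0$ once. Those of the chosen minors of $M_0$ contain each variable of level at least $n$ once.

In a block row $(M_1\ M_0)$, the variables of level $l$ lie on one antidiagonal line, in the rows $i$ with $l+1-a\le i\le l+a$. In the $q$th block row from the bottom, the antidiagonal of $\Delta_c$ follows the line with $l=qr-c$. We have $l+a=n-c$ for $q=1$, and $l+a>n$ for $q>1$. Likewise $l+1-a=c'+1$ for $q=N_c-1$, and $l+1-a\le0$ for $q<N_c-1$. So in each block row, the undeleted rows are exactly those containing a variable of level $l$. The antidiagonal of $\Delta_c$ therefore consists of the variables with level $l\equiv-c\pmod r$ and $1\le l\le n-1$, each taken once.
\end{proof}

The next proof is a weighted form of the maximal multiplicity argument of \cite{LMP}. We write $I^{[p]}$ for the ideal generated by the $p$th powers of the elements of $I$.

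\begin{Lemma}\label{compatible}
If $k$ has characteristic $p>0$, then $f^{p-1}I_{\e}\subset I_{\e}^{[p]}$.
\end{Lemma}

\begin{proof}
Write $A=\bigoplus A_i$ and $C=\bigoplus C_i$ according to the summands of $M^\circ$. By \eqref{ext}, the tangent space to the orbit at $M^\circ$ has a complement $\Lambda=\bigoplus\Lambda_{ij}$, where
\[\Lambda_{ij}\subset\Hom(A_j,C_i)^{2},\qquad\dim\Lambda_{ij}=\max\{0,d_j-d_i-1\}.\]
Give the coordinates on $\Lambda_{ij}$ degree $d_j-d_i$. These degrees are positive, and their sum is
\[D=\sum_{i<j}(d_j-d_i)(d_j-d_i-1).\]

The map $\Gamma\times\Lambda\to V$ sending $(g,\nu)$ to $g(M^\circ+\nu)$ is smooth along $\Gamma\times0$. Let $(R,\mathfrak m)$ be the local ring at the generic point of $\Gamma\times0$. The map $k[V]_{I_{\e}}\to R$ is faithfully flat with regular closed fiber, and both rings have dimension $u(\e)$. Hence $I_{\e}R=\mathfrak m$, which is generated by the coordinates on $\Lambda$. By flatness of Frobenius, $I_{\e}^{[p]}$ is $I_{\e}$-primary. It is therefore enough to prove that $f^{p-1}\mathfrak m\subset\mathfrak m^{[p]}$ in $R$.

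Let $\mathfrak a_l\subset R$ be the ideal generated by monomials of degree at least $l$ in the coordinates on $\Lambda$. A monomial outside $\mathfrak m^{[p]}$ has degree at most $(p-1)D$. So it suffices to show that $f\in\mathfrak a_D$.

Fix $c$ and put $N=N_c$. Up to sign, $\Delta_c$ is the determinant of $\mathbf M_N$ with $c+c'$ standard basis vectors appended as columns. Of these, $c$ lie in the bottom copy of $C$ and $c'$ in the top copy. After undoing the action of $g$, the image of $\Delta_c$ in $R$ is a unit times the determinant of $\mathbf M_N(M^\circ+\nu)$ with $c$ columns appended from the bottom copy of $C\otimes R$ and $c'$ from the top copy.

Using the first block column, we may change the former columns by elements of the image of $M_1^\circ+\nu_1$. Using the last block column, we may change the latter by elements of the image of $M_0^\circ+\nu_0$. Choose $b_i,b_i'\in C_i$ spanning $C_i/M_1^\circ A_i$ and $C_i/M_0^\circ A_i$, respectively. By Nakayama's lemma, the $b_i$ generate the cokernel of $M_1^\circ+\nu_1$ over $R$, and the $b_i'$ generate that of $M_0^\circ+\nu_0$. Thus $\Delta_c$ is an $R$-linear combination of determinants in which the appended columns are $c$ distinct vectors $b_i$ at the bottom and $c'$ distinct vectors $b_i'$ at the top.

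In such a determinant, assign weight $d_i$ to the rows from $C_i$, to the columns from $A_i$, and to the columns $b_i$ and $b_i'$. Each entry is homogeneous, of degree equal to its column weight minus its row weight. The determinant is therefore homogeneous, of degree at least
\[N\sum_id_i^2-(N-1)\sum_id_i(d_i+1)+\sum_{i\le c}d_i+\sum_{i\le c'}d_i .\]
Since $\sum_c(N_c-1)=a+r-1$, the sum of these bounds over $c$ is
\[r\sum_id_i^2-(a+r-1)a+2\sum_i(r-i)d_i=\sum_{i<j}(d_j-d_i)^2-\sum_{i<j}(d_j-d_i)=D.\]
Hence $\Delta_0\cdots\Delta_{r-1}$ lies in $\mathfrak a_D$, and so does $f$.
\end{proof}

\begin{Lemma}\label{radical}
Over any field, $\init(I_{\e})$ is generated by squarefree monomials.
\end{Lemma}

\begin{proof}
Suppose first that $k$ has characteristic $p>0$. The $p$th powers of the elements of a Gr\"obner basis form a Gr\"obner basis, so $\init(I_{\e}^{[p]})=\init(I_{\e})^{[p]}$. Let $z^\mu$ be a minimal generator of $\init(I_{\e})$. By Lemmas \ref{initf} and \ref{compatible}, the monomial $z^\mu\prod_\tau z_\tau^{p-1}$ is divisible by $z^{p\mu'}$ for some $z^{\mu'}\in\init(I_{\e})$. Then $\mu'_\tau\le\lceil\mu_\tau/p\rceil\le\mu_\tau$ for all $\tau$. Minimality forces equality, so $\mu_\tau\le1$.

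In characteristic $0$, take the reduced Gr\"obner basis of $I_{\e}$ over $\mathbb Q$. For all large $p$, it reduces modulo $p$ to a Gr\"obner basis, with the same initial terms, of a geometrically prime ideal of codimension $u(\e)$ vanishing on the orbit of $M^\circ$. That ideal is $I_{\e}$ over $\mathbb F_p$, so the first case applies.
\end{proof}

\section{The components of the degeneration}\label{components}

Let $\TT\subset\Gamma$ be the diagonal torus. Let $\Gamma^+$ be the Borel subgroup that is lower triangular in $\GL(C)$ and upper triangular in $\GL(A)$, and let $\Gamma^-$ be the opposite one. Denote their unipotent radicals by $U^\pm$. Each orbit of $\Gamma^+$ or $\Gamma^-$ on $H$ contains a unique partial permutation. We write
\[X^\circ_\alpha=\Gamma^+\alpha,\qquad Y^\circ_\beta=\Gamma^-\beta,\]
and $X_\alpha$, $Y_\beta$ for the closures, which are matrix Schubert varieties. Each $\TT$-fixed point $\sigma\in\Fl$ gives Schubert cells $\Omega_\sigma^\pm=\Gamma^\pm\sigma$ of complementary dimensions.

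\begin{Lemma}\label{fixed}
The stabilizer $\TT_\alpha\subset\TT$ of a partial permutation $\alpha$ is a torus. Its only fixed point on $\Omega_\sigma^\pm$ is $\sigma$.
\end{Lemma}

\begin{proof}
The stabilizer is defined by equating the $i$th diagonal entry in $\GL(C)$ with the $j$th in $\GL(A)$ whenever $\alpha_{ij}=1$. So it is a torus, and it surjects onto the diagonal torus of each factor of $\Gamma$. Since $\Fl$ is a product of flag varieties of the two factors, $\TT_\alpha$ and $\TT$ have the same fixed points on it.
\end{proof}

Let $\rho(t)=(\operatorname{diag}(t^i),\operatorname{diag}(t^{-j}))\in\TT$, which multiplies the $(i,j)$ entry of a matrix by $t^{i+j}$. Let $Z'$ be the flat limit of $(1,\rho(t))Z_{\e}\subset H\times H$ as $t\to0$. It has pure codimension $u(\e)$, and its ideal is $\init_\omega(I_{\e})$.

\begin{Lemma}\label{limit}
As a set, $Z'$ is the union of $X_\alpha\times Y_\beta$ over all pairs of partial permutations $(\alpha,\beta)\in Z^\circ_{\e}$.
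\end{Lemma}

\begin{proof}
The variety $(1,\rho(t))Z_{\e}$ is stable under $(g,\rho(t)g\rho(t)^{-1})$ for every $g\in\Gamma$. For $g\in U^+$ this element tends to $(g,1)$. Similarly, for $g\in U^-$ the element $(\rho(t)^{-1}g\rho(t),g)$ tends to $(1,g)$. Hence $Z'$ is stable under $U^+\times U^-$. If $(\alpha,\beta)\in Z^\circ_{\e}$, then $\TT\alpha\times\TT\beta\subset Z_{\e}$ by Lemma \ref{paths}. This subset is stable under $(1,\rho(t))$, so it lies in $Z'$. It follows that $X_\alpha\times Y_\beta\subset Z'$.

For the converse we degenerate the diagonal of $\Fl\times\Fl$ in the same way, as in \cite{Br}. Its limit is stable under $U^+\times U^-$, so its components are products $\overline{\Omega}{}^+_\sigma\times\overline{\Omega}{}^-_{\sigma'}$. The classes of these products form a basis of the Chow group. The diagonal has class $\sum_\sigma[\overline\Omega{}^+_\sigma\times\overline\Omega{}^-_\sigma]$, so only the products with $\sigma'=\sigma$ occur.

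By Lemma \ref{flags}, $(1,\rho(t))Z_{\e}$ is the image in $V$ of the restriction of $\overline J_0\times\overline J_1$ to the translated diagonal. The projection $\mathrm{pr}\colon\Fl\times H\to H$ is proper, so
\[Z'\subset\bigcup_\sigma\ \mathrm{pr}\bigl(\overline J_0|_{\overline\Omega{}^+_\sigma}\bigr)\times\mathrm{pr}\bigl(\overline J_1|_{\overline\Omega{}^-_\sigma}\bigr).\]
Each term is closed and irreducible, of dimension at most $\dim Z_{\e}$ by Lemma \ref{flags}. Thus any component of $Z'$ equals one of the terms, and for that $\sigma$ both projections are generically finite onto their images. The images are stable under $\Gamma^+$ and $\Gamma^-$ respectively, so the component has the form $X_\alpha\times Y_\beta$.

The complement of $J_0|_{\Omega^+_\sigma}$ in $\overline J_0|_{\overline\Omega{}^+_\sigma}$ is $\Gamma^+$-stable and has dimension less than $\dim X_\alpha$. Its image therefore misses the orbit $X^\circ_\alpha$. So the fiber over $\alpha$ is a nonempty finite subset of $J_0|_{\Omega^+_\sigma}$. The connected group $\TT_\alpha$ fixes this fiber pointwise, and Lemma \ref{fixed} gives $(\sigma,\alpha)\in J_0$. In the same way $(\sigma,\beta)\in J_1$. By Lemma \ref{flags}, $(\alpha,\beta)\in Z^\circ_{\e}$.
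\end{proof}

In particular,
\begin{equation}\label{ineq}
\codim X_\alpha+\codim Y_\beta\ge u(\e)\qquad\text{for }(\alpha,\beta)\in Z^\circ_{\e}.
\end{equation}
We call such a pair \emph{minimal} if equality holds. The minimal pairs index the components of $Z'$.

We now recall the theorem of Knutson and Miller \cite{KM}; see \cite[Ch.~15--16]{MS} for partial permutations. Among the permutations whose matrices have northwest corner $\alpha$ there is a unique shortest one $\tilde\alpha$, and its length is $\codim X_\alpha$. A \emph{reduced pipe dream} of a permutation $v$ is a set of $\ell(v)$ crossings in the infinite grid whose pipes join row $i$ to column $v(i)$ for all $i$. Those of $\tilde\alpha$ lie in the $n\times a$ grid. The antidiagonal initial ideal of $X_\alpha$ is the intersection of the corresponding coordinate ideals.

Suppose that $P_0$ is any set of cells in grid $0$ whose pipes from west to north give the partial permutation $\alpha$. Filling the rest of the infinite grid with elbows yields a permutation of length at most $|P_0|$ with corner $\alpha$. Hence $|P_0|\ge\codim X_\alpha$, with equality exactly when $P_0$ is a reduced pipe dream of $\tilde\alpha$. Rotation by $180^\circ$ preserves tiles and antidiagonals, and gives the same statements for grid $1$ and $Y_\beta$.

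\begin{proof}[Proof of Theorem \ref{groebner}]
By Lemma \ref{paths}, a pipe dream has type $\e$ exactly when its pair $(\alpha,\beta)$ lies in $Z^\circ_{\e}$. By \eqref{ineq} it then has at least $u(\e)$ cells. Equality holds exactly when $(\alpha,\beta)$ is minimal and the two grids hold reduced pipe dreams of the shortest completions.

We have $\init(I_{\e})=\init(\init_\omega(I_{\e}))$. The zero set of this ideal is the union of the zero sets of the initial ideals of the components $X_\alpha\times Y_\beta$ of $Z'$. By the theorem of Knutson and Miller, this is the union of the subspaces $\{z_\tau=0\text{ for }\tau\in P\}$ over $P\in\PD(\e)$. Lemma \ref{radical} shows that the ideal is radical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}(1)]
Passing to the initial ideal preserves the multigraded Hilbert series. The variable $z_\tau$ has character $\xi_\tau$. By Theorem \ref{groebner}, a monomial lies outside $\init(I_{\e})$ exactly when the set $Q$ of variables absent from it contains an element of $\PD(\e)$. So the Hilbert series of $Z_{\e}$ is $\sum_Q\prod_{\tau\notin Q}\xi_\tau/(1-\xi_\tau)$. Multiplying by $\prod_\tau(1-\xi_\tau)$ gives $[\O_{Z_{\e}}]$, and Lemma \ref{transfer} finishes the proof.
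\end{proof}

\section{Chern--Schwartz--MacPherson classes}\label{csmsec}

In this section $k=\cc$. We use Ohmoto's equivariant CSM classes \cite{O1} for the diagonal torus of $\Gamma\times\GL_2$, with coefficients in the fraction field of the equivariant cohomology of a point. These classes are additive on constructible functions. They commute with proper pushforward, products, and restriction to open sets.

We need two known formulas. The first is the orthogonality relation for partial flag varieties of Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}:
\begin{equation}\label{duality}
\int_{\Fl}\frac{\csm(\Omega^+_\sigma)\,\csm(\Omega^-_{\sigma'})}{c(T\Fl)}=\delta_{\sigma\sigma'}.
\end{equation}
The second is a consequence of Su's restriction formula \cite{Su}; see Knutson and Zinn-Justin \cite[Section 3]{KZ}. It states that
\begin{equation}\label{csmcell}
\csm(X^\circ_\alpha)=\sum_{P_0}\wt(P_0),
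\end{equation}
summed over all sets $P_0$ of cells in grid $0$ whose pipes from west to north give $\alpha$. Rotation gives the analogous formula for $Y^\circ_\beta$ and grid $1$.

\begin{Lemma}\label{csmsum}
We have $\csm(Z^\circ_{\e})=\sum\csm(X^\circ_\alpha)\,\csm(Y^\circ_\beta)$, summed over all pairs of partial permutations $(\alpha,\beta)\in Z^\circ_{\e}$.
\end{Lemma}

\begin{proof}
Identify the equivariant cohomology rings of $\Fl\times H$ and $\Fl\times V$ with that of $\Fl$, and put $\gamma_\epsilon=\csm(J_\epsilon)/c(T\Fl)$. We claim that
\[\csm(J_\epsilon|_\Omega)=\csm(\Omega)\,\gamma_\epsilon,\qquad\csm(J_0\times_{\Fl}J_1)=c(T\Fl)\,\gamma_0\gamma_1\]
for any Schubert cell $\Omega=\Omega_\sigma^\pm$. It suffices to check this at each fixed point of $\Fl$. Such a point has an open neighborhood on which a unipotent subgroup of $\Gamma$, normalized by $\TT$, acts simply transitively. This action trivializes $J_0$ and $J_1$ equivariantly over the neighborhood. The claim then follows from the product rule.

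By Lemma \ref{flags}, $\csm(Z^\circ_{\e})=\int_{\Fl}c(T\Fl)\gamma_0\gamma_1$. Expanding in the dual bases \eqref{duality} gives
\[\csm(Z^\circ_{\e})=\sum_\sigma\ \int_{\Fl}\csm(J_0|_{\Omega^+_\sigma})\cdot\int_{\Fl}\csm(J_1|_{\Omega^-_\sigma}).\]
The first integral is the CSM class of the $\Gamma^+$-invariant function
\[M_0\longmapsto\chi\bigl(\{F\in\Omega^+_\sigma:(F,M_0)\in J_0\}\bigr)\]
on $H$. At $M_0=\alpha$, the Euler characteristic may be computed on the fixed locus of $\TT_\alpha$. By Lemma \ref{fixed}, it is $1$ if $(\sigma,\alpha)\in J_0$ and $0$ otherwise. So the first integral is the sum of $\csm(X^\circ_\alpha)$ over $\alpha$ with $(\sigma,\alpha)\in J_0$. Likewise, the second is the sum of $\csm(Y^\circ_\beta)$ over $\beta$ with $(\sigma,\beta)\in J_1$.

The flags determined by a pair of partial permutations consist of coordinate subspaces. By Lemma \ref{flags}, each pair in $Z^\circ_{\e}$ therefore occurs for exactly one $\sigma$, and no other pair occurs.
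\end{proof}

Theorem \ref{refined}(2) follows from Lemma \ref{csmsum}, formula \eqref{csmcell}, and Lemmas \ref{transfer} and \ref{paths}.

\section{The closed formulas}\label{tableaux}

\subsection*{Proof of Theorem \ref{main}(1)}
The torus-equivariant class of $Z_{\e}$ equals that of its initial scheme. By Theorem \ref{groebner}, it is $\Phi_{\e}$. This proves the symmetry. If $R^1\pi_*E(m-1)=0$, the remaining statements follow from Lemma \ref{transfer}.

Suppose instead that $a\ge u(\e)$. Choose $m'>m$ with $R^1\pi_*E(m'-1)=0$, and use primes for the objects attached to $m'$. Pushing forward twists of the resolution \eqref{resolution} for $m'$ expresses $\F$ and $\G$ in terms of $\F'$, $\G'$ and $W$. It suffices to prove $\Phi_{\e}=\Phi'_{\e}$ in the equivariant Chow ring of $(V')^\circ$, since this identity pulls back to $B$ \cite{EdG}.

Consider the open subset of $(V')^\circ$ where $R^1\pi_*E(m-1)$ vanishes for the universal bundle $E$. There both sides are the class of the splitting locus, by the first case applied to the smooth approximations of \cite{EdG}. The complement is a finite union of orbits on which $E(m)$ has a splitting type $(b_1,\dots,b_r)$ with $b_1\le-1$. Such an orbit has codimension at least
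\[\sum_{j\ge2}(b_j-b_1-1)=a-rb_1-(r-1)\ge a+1>u(\e).\]
The identity follows by excision. \qed

\medskip
For part (2), say that a permutation in $S_n$ has type $\e$ if its exit times are $d_1+1,\dots,d_r+1$ in some order. We view $S_n$ as a subgroup of $S_{n+r}$ in the usual way. Let $\sh\colon S_n\to S_{n+r}$ be the homomorphism with $\sh(s_l)=s_{l+r}$.

\begin{Lemma}\label{rotate}
For $v,v'\in S_n$, the permutation $vv'\in S_n$ has type $\e$ if and only if $v'\sh(v)\in S_{n+r}$ has type $\e$.
\end{Lemma}

\begin{proof}
Let $i_0,i_1,\dots$ be the sequence defining an exit time of $v'\sh(v)$, and put $j_t=\sh(v)(i_t)$ as long as $i_t\le n+r$. Then $j_0=i_0$. If $j_t\le n$, then $i_{t+1}=v'(j_t)+r\le n+r$ and $j_{t+1}=vv'(j_t)+r$. If $j_t>n$, then $i_{t+1}=j_t+r>n+r$. So $(j_t)$ is the corresponding sequence for $vv'$, and it exits exactly one step earlier.
\end{proof}

We use the nilCoxeter algebra of $S_N$, for $N=n$ or $n+r$, as in \cite{FS}. It has a basis $\partial_v$, where $\partial_v\partial_{v'}=\partial_{vv'}$ if lengths add and $\partial_v\partial_{v'}=0$ otherwise. Put $\eta_l(t)=1+t\,\partial_{s_l}$. Let $\langle\,\cdot\,\rangle$ be the linear function that sums the coefficients of the $\partial_v$ with $v$ of type $\e$ and length $u(\e)$. For a sequence $y=(y_j)_{j\in\zz}$, define
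\begin{align*}
R_0(x;y)&=\prod_{i=1}^{n-1}\ \prod_{j=n-i}^{1}\eta_{i+j-1}(x_i+y_j),\\
R_1(x;y)&=\prod_{i=2}^{n}\ \prod_{j=a}^{a+2-i}\eta_{i+j-1-a}(x_i+y_j).
\end{align*}
In these products $i$ increases and $j$ decreases from left to right. The coefficient of $\partial_v$ in $R_0$ is the sum of $\prod(x_i+y_j)$ over the reduced pipe dreams of $v$. The element $R_1$ is obtained from $R_0$ by the anti-automorphism $\partial_{s_l}\mapsto\partial_{s_{n-l}}$ and the substitutions $x_i\mapsto x_{n+1-i}$, $y_j\mapsto y_{a+1-j}$. This corresponds to rotating the grid. The Cauchy identity for double Schubert polynomials \cite{FK} and its rotation read
\begin{equation}\label{cauchy}
R_0(x;y)=R_0(0;y)R_0(x;0),\qquad R_1(x;y)=R_1(x;0)R_1(0;y).
\end{equation}
From now on, $y$ denotes the sequence of Chern roots extended by $y_j=0$ for $j\notin\{1,\dots,a\}$.

\begin{Lemma}\label{trace}
A permutation of type $\e$ in $S_n$ or $S_{n+r}$ has length at least $u(\e)$. Moreover,
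\[\Phi_{\e}=\langle R_0(x+w_0;y)\,R_1(x+w_1;y)\rangle.\]
\end{Lemma}

\begin{proof}
Given $v,v'\in S_n$, define $n\times a$ partial permutations by
\[\alpha_{ij}=1\iff v(i)=j,\qquad\beta_{ij}=1\iff v'(r+j)=i.\]
Start at one of the $r$ rows $v'(1),\dots,v'(r)$, which are the zero rows of $\beta$. Follow the edges of $\alpha$ and $\beta$ alternately. The rows visited are $v'(j_0),v'(j_1),\dots$, where $j_{t+1}=vv'(j_t)+r$, and the path ends when this value exceeds $n$. By Lemma \ref{paths}, $vv'$ has type $\e$ exactly when $(\alpha,\beta)\in Z^\circ_{\e}$. In that case
\[\ell(v)+\ell(v')\ge\codim X_\alpha+\codim Y_\beta\ge u(\e).\]
Taking $v'=1$ proves the first claim for $S_n$. Replacing $m$ by $m+1$ proves it for $S_{n+r}$.

Equality holds throughout exactly when $(\alpha,\beta)$ is minimal and $v,v'$ are the shortest completions of $\alpha,\beta$. The lengths of $v$ and $v'$ then add, by the first claim. Every minimal pair arises in this way, because its matrices have rank $a$ and so their shortest completions lie in $S_n$. The formula now follows from the description of $\PD(\e)$ in the proof of Theorem \ref{groebner}.
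\end{proof}

\subsection*{Proof of Theorem \ref{main}(2)}
Regard $w_\epsilon$ also as a constant sequence, so that $R_\epsilon(x+w_\epsilon;0)=R_\epsilon(x;w_\epsilon)$. Applying \eqref{cauchy} twice to each factor in Lemma \ref{trace} gives
\[\Phi_{\e}=\bigl\langle R_0(0;y)\,R_0(0;w_0)\,R_0(x;0)\,R_1(x;0)\,R_1(0;w_1)\,R_1(0;y)\bigr\rangle .\]
By Lemma \ref{trace}, a word with $u(\e)$ letters whose product has type $\e$ is reduced. So $\langle\,\cdot\,\rangle$ takes the value $1$ on the product of generators given by such a word, and $0$ on all other products of generators. By Lemma \ref{rotate}, we may therefore move the first factor to the end, provided we apply $\sh$ to it and pass to $S_{n+r}$:
\begin{equation}\label{four}
\Phi_{\e}=\bigl\langle R_0(0;w_0)\cdot R_0(x;0)R_1(x;0)\cdot R_1(0;w_1)\cdot R_1(0;y)\sh(R_0(0;y))\bigr\rangle .
\end{equation}

We simplify using the fact that $\eta_l$ and $\eta_{l'}$ commute when $|l-l'|\ge2$. Reading the grids by columns gives
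\[R_1(0;y)=\prod_{j=a}^1\eta_1(y_j)\cdots\eta_{r+j-1}(y_j),\qquad\sh(R_0(0;y))=\prod_{j=a}^1\eta_{r+j}(y_j)\cdots\eta_{n+r-1}(y_j).\]
Collecting the factors that involve the same variable, we obtain
\begin{align*}
R_0(x;0)R_1(x;0)&=\prod_{i=1}^n\eta_{n-1}(x_i)\cdots\eta_1(x_i),\\
R_1(0;y)\sh(R_0(0;y))&=\prod_{j=a}^1\eta_1(y_j)\cdots\eta_{n+r-1}(y_j).
\end{align*}
The coefficients of these products are Stanley symmetric polynomials \cite{FS}. Write $\partial_{\mathbf p}$ for the product of generators given by a word $\mathbf p$. By the theorem of Edelman and Greene \cite{EG}, the two products equal
\[\sum_Ss_{\lambda(S)}(x)\,\partial_{\row(S)^{\mathrm{rev}}}\qquad\text{and}\qquad\sum_Ts_{\lambda(T)}(y)\,\partial_{\row(T)},\]
summed over tableaux with entries less than $n$ and less than $n+r$, respectively. Finally, $R_\epsilon(0;w_\epsilon)$ is the sum of $w_\epsilon^{|\mathbf p|}\partial_{\mathbf p}$ over the subwords $\mathbf p$ of $\mathbf q_\epsilon$. Substituting into \eqref{four} gives the stated formula. \qed

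\begin{Example}[Splitting type $(-2,0,2)$]
Let $W$ be trivial and $m=2$. Then $a=6$, $n=9$ and $u(\e)=5$. There are eighteen permutations in $S_{12}$ of length $5$ with exit times $2,4,6$. Writing $\mathrm X$ for $10$, they have the reduced words
\[\begin{array}{cccccc}
64543&67543&65423&94543&97543&9\mathrm X543\\
97843&9\mathrm X843&97873&9\mathrm X873&97876&9\mathrm X876\\
95423&98423&98453&98723&98753&98756.
\end{array}\]
We sum $s_{\lambda(S)}(x)s_{\lambda(T)}(y)$ over all pairs $(S,T)$, with entries of $S$ at most $8$, such that $\row(S)^{\mathrm{rev}}\row(T)$ is a reduced word for one of these permutations. Put $g_i=c_i(\G)$, and let $h_i$ be the degree $i$ part of $c(\G)/c(\F)$. Each of the first three permutations contributes $h_1h_4-h_5$, and the total is
\begin{align*}
[\Sigmabar_{(-2,0,2)}]={}&3(h_1h_4-h_5)+g_1(3h_1h_3-2h_4)+(g_1^2-3g_2)h_3+3g_2h_1h_2\\
&+(g_1g_2-3g_3)h_2+3g_3h_1^2+g_1g_3h_1+g_1g_4-3g_5 .
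\end{align*}
Expanded in the Chern classes of $\F$ and $\G$, this agrees term by term with the polynomial found by computer in \cite[Example 6.2]{L}.
\end{Example}

\end{document}
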